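\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lev}{\mathcal{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{pro*}{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\title{Explicit exhaustions for cyclic quotients of the crown domain.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Xi$ be the crown domain of an irreducible Riemannian symmetric space
$G/K$ of non-compact type. We give a short proof of S.~Vitali's theorem that
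$\Xi/\Z$ is Stein for all proper $\Z$-actions, by writing down a strictly
plurisubharmonic exhaustion. The proof includes the case when $\Xi$ is
Hermitian symmetric. It also shows that $\Xi/\Gamma$ is Stein for every
discrete, torsion-free group $\Gamma$ of isometries of $G/K$.
\end{abstract}

\section*{Introduction}

Let $M=G/K$ be an irreducible Riemannian symmetric space of non-compact type.
Its crown domain $\Xi$, introduced by D.~N.~Akhiezer and S.~G.~Gindikin
(\cite{AkGi90}), is a $G$-invariant neighborhood of $M$ in $G^\C/K^\C$.
D.~Burns, S.~Halverscheid and R.~Hind (\cite{BHH03}) described its invariant
plurisubharmonic functions and deduced that it is Stein. They also showed
that $\Xi$ is either a bounded symmetric domain or \emph{rigid}, in the sense
that all its automorphisms come from isometries of $M$. Our purpose is to give
a simpler proof of the following result of S.~Vitali (\cite{Vit12}).

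\begin{thm*}
If $\Z$ acts properly on $\Xi$ by biholomorphisms, then the manifold $\Xi/\Z$
is Stein.
\end{thm*}

In the rigid case the proof in \cite{Vit12} reduces to a subgroup of the
Iwasawa group $N\!A$, and embeds $\Xi$ in the universal complexification of
$N\!A$ by a theorem of Gindikin and Kr\"otz. It then uses results of Witte,
Loeb and Huckleberry--Oeljeklaus on solvable groups, the Oka principle and the
Docquier--Grauert theorem. In the symmetric case it quotes C.~Miebach's
theorem on cyclic quotients of bounded homogeneous domains (\cite{Mie10}).
That theorem rests on Siegel domains, normal $j$-algebras and an induction
over fibrations by balls. For the ball itself see also C.~de~Fabritiis and
A.~Iannuzzi (\cite{FaIa01}), B.-Y.~Chen (\cite{Che08}, which covers the bidisc
too) and W.~Sarem (\cite{Sar26}).

None of these results is needed here. About the crown we use only its
realization in $TM$ and the above results of \cite{BHH03}, on which
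\cite{Vit12} relies as well. In both cases we start from a simple function
whose Levi form is under control, and correct it by an invariant
plurisubharmonic function.

In the symmetric case the main point is to solve Abel's equation
$f\circ\gamma=f+1$ for a generator $\gamma$. We read off a holomorphic
solution from the Jacobians of the iterates $\gamma^m$ (Lemma~\ref{ABEL}).
Then we glue the translates of the Bergman potential along $\re f$ and add a
multiple of $(\im f)^2$. In the rigid case we smooth the distance from an
orbit in $M$ and add a convex function of a $G$-invariant potential. The
structure of the group plays no role here, and one obtains

\begin{pro*}
The manifold $\Xi/\Gamma$ is Stein for every discrete, torsion-free group
$\Gamma$ of isometries of $M$.
\end{pro*}

This contains the case of discrete nilpotent subgroups of $N\!A$ treated in
\cite{Vit12}.

Several of our devices are borrowed. Removing the elliptic part of $\gamma$ by
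averaging is taken from \cite[Sect.~3]{Mie10}. The gluing is of the kind used
for the Serre problem by J.-L.~Stehl\'e (\cite{Ste75}). Solutions of Abel's
equation arise by other methods for domains in $\C^2$ in \cite{MiOe09} and for
the polydisc in \cite{ArGu15}. It is known that for cocompact $\Gamma$ an
invariant potential alone exhausts $\Xi/\Gamma$ (cf.\ \cite{BHH03} and the
proof of tautness in \cite{Vit12}). S.-J.~Kan (\cite{Kan11}) combines an
invariant potential with the lift of a strictly convex function on $M$; in our
argument a bound on the Levi form takes the place of convexity. Smoothing by
convolution on a Riemannian manifold is standard (cf.\ \cite{GrWu73}).

Section~1 collects classical facts, and Section~2 deals with bounded symmetric
domains. In Section~3 we recall what is needed about the crown. The
proposition and the theorem are proved in Section~4.

\section{Preliminaries.}

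The Levi form of a smooth real function $\varphi$, evaluated on a tangent
vector $v$, is denoted by
$\Lev\varphi(v)=\sum\varphi_{z_j\bar z_k}v_j\bar v_k$. A complex manifold with
a smooth, strictly plurisubharmonic exhaustion is Stein (\cite{Gra58}). For
quotients this reads as follows.

\begin{teo}\label{LEVI}
Let a discrete group $\Gamma$ act freely and properly by biholomorphisms on a
complex manifold $X$. Let $\psi$ be a smooth, $\Gamma$-invariant, strictly
plurisubharmonic function on $X$ such that each set $\{\psi\le r\}$ is covered
by the $\Gamma$-translates of a compact set. Then $X/\Gamma$ is Stein.
\end{teo}

A proper $\Z$-action has finite isotropy groups, so it is free.

Let $D\subset\C^n$ be a Hermitian symmetric space of non-compact type,
possibly reducible, in its Harish-Chandra realization. We use the following
textbook facts (see \cite[Ch.~VIII]{Hel01}, \cite[Ch.~II]{Sat80},
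\cite{Loo77}). The domain $D$ is bounded, convex and contains $0$. The
identity component $H$ of $\Aut(D)$ is transitive on $D$, has finite index,
and is semisimple with trivial center. Its Lie algebra $\mathfrak h$ consists
of the complete holomorphic vector fields. The complex span $V$ of
$\mathfrak h$ is a finite-dimensional space of polynomial vector fields which
contains the constant fields $e_1,\dots,e_n$.

By the Jordan decomposition (\cite[Prop.~2.1, 2.3]{Kos73}), every element of
$H$ is a product of two commuting elements $\varepsilon,\delta\in H$, where
$\varepsilon$ lies in a compact subgroup and all eigenvalues of $\Ad(\delta)$
are real and positive.

For $g\in\Aut(D)$ the pull-back $g^*Y=(dg)^{-1}(Y\circ g)$ is a linear
automorphism of $V$ which extends $\Ad(g^{-1})$. The Jacobian $J_g=\det dg$
satisfies
\begin{equation}\label{JAC}
1/J_g=\det(g^*e_1,\dots,g^*e_n).
\end{equation}
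Set $\rho(z)=\log B(z,z)$, where $B$ is the Bergman kernel of $D$. Then
$\Lev\rho$ is the Bergman metric, which is $\Aut(D)$-invariant, and
\begin{equation}\label{RHO}
\rho\circ g=\rho-\log|J_g|^2 .
\end{equation}
The next lemma is well known.

\begin{lemma}\label{BERGMAN}
\begin{itemize}
\item[{\rm(i)}] The function $\rho$ is an exhaustion of $D$.
\item[{\rm(ii)}] There is $c>0$ such that $\Lev\rho(v)\ge c|v|^2$ at all
points of $D$.
\item[{\rm(iii)}] For $g\in\Aut(D)$, the function $\rho\circ g-\rho$ extends
pluriharmonically to a neighborhood of $\overline D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $\zeta\in\partial D$, convexity provides a complex affine function
$\ell$ with $\ell(\zeta)=0$ and $\re\ell>0$ on $D$. As $\ell^{-1/2}$ is
holomorphic and square integrable on $D$, the function $B(z,z)$ is at least a
positive multiple of $1/|\ell(z)|$.

(ii) Write $v=dg_0(w)$ with $g\in H$ and $w\in T_0D$. Then
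$\Lev\rho(v)=\Lev\rho(w)$, and Cauchy's estimates bound $dg_0$ independently
of $g$.

(iii) By (\ref{JAC}), both $1/J_g$ and $1/J_{g^{-1}}$ are polynomials. Hence
$J_g=(1/J_{g^{-1}})\circ g$ is bounded on $D$, so the polynomial $1/J_g$ has
no zeros on $\overline D$. Now use (\ref{RHO}).
\end{proof}

\section{Cyclic group actions on bounded symmetric domains.}

In this section $\gamma\in\Aut(D)$ generates a proper $\Z$-action on $D$.

\begin{lemma}\label{ABEL}
There is a holomorphic function $f$ on $D$ with $f\circ\gamma=f+1$.
\end{lemma}

\begin{proof}
If $f$ is a solution for $\gamma^N$, then $\sum_{j=0}^{N-1}f\circ\gamma^j$ is
a solution for $\gamma$. So we may assume that $\gamma\in H$ and write
$\gamma=\varepsilon\delta$ as above. The closure $T$ of
$\langle\varepsilon\rangle$ is compact and commutes with $\delta$. Therefore
$\delta$ also generates a proper $\Z$-action, and if $f$ is a solution for
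$\delta$, its Haar average $\int_Tf\circ t\,dt$ is a solution for $\gamma$.
Thus we may assume that all eigenvalues of $\gamma^*$ on $V$ are positive.

By (\ref{JAC}) and the Jordan normal form of $\gamma^*$, one has
\begin{equation}\label{EXP}
\frac1{J_{\gamma^m}(z)}=\sum_{\lambda\in\Lambda}\lambda^mP_\lambda(m,z)
\qquad\text{for all }m\in\Z .
\end{equation}
Here $\Lambda$ is a finite, non-empty set of positive numbers and
$$P_\lambda(t,z)=a_\lambda(z)\,t^{k_\lambda}+b_\lambda(z)\,t^{k_\lambda-1}
+\cdots,\qquad a_\lambda\not\equiv0,$$
is a polynomial in $t$ with holomorphic coefficients. If $\lambda$ is the
largest (resp.\ smallest) element of $\Lambda$, then $a_\lambda$ is the
locally uniform limit of the zero-free functions
$\lambda^{-m}m^{-k_\lambda}/J_{\gamma^m}$ as $m\to+\infty$ (resp.\
$m\to-\infty$). By Hurwitz's theorem, such an $a_\lambda$ has no zeros in $D$.

Insert (\ref{EXP}) into the chain rule
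$J_{\gamma^{m+1}}=(J_{\gamma^m}\circ\gamma)J_\gamma$. Since the sequences
$m\mapsto\lambda^mm^j$ are linearly independent, one gets
$P_\lambda(t,\gamma z)=\lambda J_\gamma(z)P_\lambda(t+1,z)$. In particular
\begin{equation}\label{COEFF}
a_\lambda\circ\gamma=\lambda J_\gamma\,a_\lambda,\qquad
b_\lambda\circ\gamma=\lambda J_\gamma\,(b_\lambda+k_\lambda a_\lambda).
\end{equation}

Suppose first that $\lambda=\max\Lambda$ and $\mu=\min\Lambda$ are distinct.
Let $q$ be a holomorphic logarithm of $a_\lambda/a_\mu$ on the convex domain
$D$. By (\ref{COEFF}), the difference $q\circ\gamma-q$ is a constant $s$ with
$e^s=\lambda/\mu\ne1$. Take $f=q/s$.

Suppose now that $\Lambda=\{\lambda\}$. If $k_\lambda=0$, then (\ref{EXP}) and
(\ref{RHO}) give $\rho(\gamma^m0)=\rho(0)+2m\log\lambda$. This is impossible,
because properness and Lemma~\ref{BERGMAN}(i) force
$\rho(\gamma^m0)\to+\infty$ both for $m\to+\infty$ and for $m\to-\infty$.
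So $k_\lambda\ge1$, and by (\ref{COEFF}) we can take
$f=b_\lambda/(k_\lambda a_\lambda)$.
\end{proof}

We deduce the symmetric case of C.~Miebach's theorem.

\begin{prop}\label{SYMMETRIC}
The manifold $D/\langle\gamma\rangle$ is Stein.
\end{prop}

\begin{proof}
Let $f$ be as in Lemma~\ref{ABEL} and set $h=\rho\circ\gamma^{-1}-\rho$. Fix a
smooth function $\beta:\R\to[0,1]$ which equals $0$ on $(-\infty,\frac13]$ and
$1$ on $[\frac23,\infty)$. The open set $S=\{-\frac13<\re f<\frac43\}$ meets
every orbit, either in one point or in two consecutive points. For $A>0$
define on $S$
$$\psi=\rho+\beta(\re f)\,h+A(\im f)^2 .$$
If $z$ and $\gamma z$ both lie in $S$, then $|\re f(z)|<\frac13$, and $\psi$
takes the value $\rho(z)+A(\im f(z))^2$ at both points. Hence $\psi$ extends
to a smooth, $\gamma$-invariant function on $D$.

By Lemma~\ref{BERGMAN}(iii), the function $h$ is pluriharmonic, and $h$ and
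$dh$ are bounded on $D$. For a tangent vector $v$ at a point of $S$, put
$w=df(v)$. Then
\begin{align*}
\Lev\psi(v)&=\Lev\rho(v)+\beta'(\re f)\,\re\big(\bar w\,\partial h(v)\big)
 +\Big(\tfrac14\beta''(\re f)\,h+\tfrac A2\Big)|w|^2\\
&\ge c|v|^2-C|v||w|+\big(\tfrac A2-C\big)|w|^2,
\end{align*}
where $c$ is given by Lemma~\ref{BERGMAN}(ii) and $C>0$ depends only on
$\beta$ and $h$. For $A=2C+C^2/c$ the last expression is at least
$\frac c2|v|^2$. So $\psi$ is strictly plurisubharmonic on $S$, and by
invariance on $D$.

Finally, $\psi\ge\rho-\sup|h|$ on $S$. Thus $\{\psi\le r\}$ is covered by the
translates of the compact set $\{\rho\le r+\sup|h|\}$, and Theorem~\ref{LEVI}
applies.
\end{proof}

\section{The crown domain and its automorphisms.}

Write $M=G/K$, with $G$ connected, simple and contained in its universal
complexification, and put $o=eK$. Let $\mathfrak k\oplus\mathfrak p$ be the
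Cartan decomposition, $\mathfrak a\subset\mathfrak p$ a maximal abelian
subspace and $\Sigma$ the set of restricted roots. The crown domain is
$$\Xi=G\exp(i\omega)K^\C/K^\C,\qquad
\omega=\{X\in\mathfrak a:|\alpha(X)|<\pi/2\ \text{ for all }\alpha\in\Sigma\}.$$
The equivariant diffeomorphism $[g,X]\mapsto g\exp(iX)K^\C$ identifies the
domain $G\times_K\Ad(K)\omega$ of $TM=G\times_K\mathfrak p$ with $\Xi$. Under
this identification the full isometry group $\Iso(M)$ acts on $\Xi$
holomorphically, by differentials (\cite{AkGi90}, \cite[Sect.~1, 2]{BHH03}).
We regard $\omega\subset T_oM$ as a subset of $\Xi$ and denote by $p:\Xi\to M$
the bundle projection.

\begin{teo}[{\cite[Thm.~10 and Thm.~6]{BHH03}}]\label{BHH}
\leavevmode
\begin{itemize}
\item[{\rm(i)}] A smooth $G$-invariant function on $\Xi$ is strictly
plurisubharmonic if its restriction to $\omega$ has positive definite Hessian.
\item[{\rm(ii)}] Either $\Aut(\Xi)=\Iso(M)$, or $\Xi$ is biholomorphic to a
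Hermitian symmetric space.
\end{itemize}
\end{teo}

The Hermitian space in (ii) is of non-compact type, since $\Xi$ is Kobayashi
hyperbolic (\cite[Sect.~6]{BHH03}).

We fix one invariant function. For $\xi\in TM$ let $R_\xi=R(\cdot,\xi)\xi$ be
the Jacobi operator, so that $R_X=-(\ad X)^2|_{\mathfrak p}$ for
$X\in\mathfrak p$. On $\Xi$ set
$$u(\xi)=\tr\Big(\big(\tfrac{\pi^2}4\,\mathrm{Id}+R_\xi\big)^{-1}\Big).$$
If $m_\alpha$ denotes the multiplicity of the root $\alpha$, then for
$X\in\omega$ one has
$$u(X)=\frac{4\dim\mathfrak a}{\pi^2}
+\sum_{\alpha\in\Sigma^+}\frac{m_\alpha}{\pi^2/4-\alpha(X)^2}\,.$$
The function $u$ is smooth, positive and $\Iso(M)$-invariant. Its Hessian on
$\omega$ is positive definite because the roots span $\mathfrak a^*$. So $u$
is strictly plurisubharmonic by Theorem~\ref{BHH}(i). Moreover
\begin{equation}\label{SUBLEVEL}
\{u\le r\}=G\cdot\omega_r,\qquad\text{where }
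\omega_r=\{X\in\omega:u(X)\le r\}\text{ is compact.}
\end{equation}

\section{Quotients of crown domains.}

\subsection{Groups of isometries.}

A discrete, torsion-free subgroup of $\Iso(M)$ acts freely and properly on
$M$, hence on $\Xi$. So the proposition of the introduction is contained in
the following one.

\begin{prop}\label{ISOMETRIES}
Let $\Gamma$ be a subgroup of $\Iso(M)$ acting freely and properly
discontinuously on $\Xi$. Then $\Xi/\Gamma$ is Stein.
\end{prop}

\begin{proof}
Let $d$ be the distance and $dy$ the Riemannian measure of $M$. The function
$d_\Gamma(y)=d(y,\Gamma o)$ is $\Gamma$-invariant and $1$-Lipschitz. Choose a
smooth function $\kappa\ge0$ on $\R$, supported in $(0,1)$, with
$\int_M\kappa(d(o,y))\,dy=1$, and put $k_y(z)=\kappa\big(d(p(z),y)\big)$.
This is smooth in $(y,z)\in M\times\Xi$, since $d$ is smooth off the diagonal.
One has $k_{gy}(gz)=k_y(z)$ for $g\in\Iso(M)$, and therefore
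$\int_Mk_y(z)\,dy=1$ for all $z$. It follows that
$$\tau(z)=\int_Mk_y(z)\,d_\Gamma(y)\,dy$$
is a smooth, non-negative, $\Gamma$-invariant function on $\Xi$ with
$|\tau-d_\Gamma\circ p|\le1$.

Let $v$ be a tangent vector at $z\in\Xi$. Then $\int_M\Lev k_y(v)\,dy=0$, and
$\Lev k_y(v)$ vanishes unless $d(p(z),y)\le1$. Hence
$$|\Lev\tau(v)|
=\Big|\int_M\Lev k_y(v)\,\big(d_\Gamma(y)-d_\Gamma(p(z))\big)\,dy\Big|
\le\int_M|\Lev k_y(v)|\,dy=:Q(v).$$
The ratio $Q/\Lev u$ is a continuous function of non-zero tangent vectors,
invariant under $G$ and under scaling. By (\ref{SUBLEVEL}) it is bounded over
$\{u\le r\}$, say by $C_r$. Choose a smooth convex function $\chi$ on $\R$
with $\chi(0)=0$, $\chi'\ge1$ and $\chi'(j)>C_{j+1}$ for $j=0,1,2,\dots$, and
set
$$\psi=\tau+\chi\circ u .$$
This function is $\Gamma$-invariant, and
$\Lev\psi(v)\ge\chi'(u)\,\Lev u(v)-Q(v)>0$ for $v\ne0$.

If $\psi(z)\le r$, then $u(z)\le r$ and $d_\Gamma(p(z))\le r+1$. By
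(\ref{SUBLEVEL}), some $\Gamma$-translate of $z$ then lies in the compact set
$\{g\in G:d(o,go)\le r+2\}\cdot\omega_r$. So Theorem~\ref{LEVI} applies.
\end{proof}

\subsection{Proof of the main result.}

\begin{teo}\label{MAIN}
Suppose that $\Z$ acts properly by biholomorphisms on the crown domain $\Xi$
of an irreducible Riemannian symmetric space $M$ of non-compact type. Then the
manifold $\Xi/\Z$ is Stein.
\end{teo}

\begin{proof}
The action is free. By Theorem~\ref{BHH}(ii), either $\Z$ acts as a subgroup
of $\Iso(M)$, or $\Xi$ is biholomorphic to a domain $D$ as in Section~1.
Apply Proposition~\ref{ISOMETRIES} in the first case and
Proposition~\ref{SYMMETRIC} in the second.
\end{proof}

\end{document}
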